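\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\Large\textbf{Global solutions and vein formation for conductivity}}
\centerline{\Large\textbf{gradient flows with concave metabolic cost}}
\vskip 7mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We study the diffusion-free $L^2$-gradient flow of the Hu--Cai energy, with scalar or tensor conductivity, in the network-forming range $0<\gamma<1$ of the metabolic exponent. The energy is not semiconvex and controls no spatial derivative of the conductivity. We prove that a global solution exists for every square-integrable initial datum, in every dimension. It is a strong limit of the regularized flows used in simulations, and it obeys the adaptation law at almost every point until an irreversible extinction time. The proof combines a time-regularity estimate for the pressure with a rigidity property of Young measures on trajectories. A solution with bounded pressure gradient is unique and stable. Uniqueness can fail, for a source in $H^{-1}$, when the gradient lies only in every $L^p$ with $p<\infty$. Finally, in dimension at least two, arbitrarily small perturbations of any nontrivial steady state with bounded conductivity and pressure gradient grow into thin veins of arbitrarily large conductivity.

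\tableofcontents

\section{Introduction}

\subsection{Model, background, and aims}

In the model of Hu and Cai \cite{HC13,HC19}, a conducting medium adapts so as to lower the sum of its pumping power and a metabolic cost. Without diffusion, the conductivity $a\ge0$ and the pressure $u$ on a bounded Lipschitz domain $\Omega\subset\R^d$ satisfy
\begin{equation}\label{eq:system}
 -\operatorname{div}\bigl((r+a)\nabla u\bigr)=f,\qquad
 \partial_t a=P(\nabla u)-|a|^{\gamma-2}a,\qquad a(0)=a^0 .
\end{equation}
Here $r>0$ is a background conductivity, $f$ is a time-independent source, and $\gamma>0$ is the metabolic exponent. We treat two versions simultaneously. In the \emph{scalar} model, $a$ takes values in $\M=\R$ and $P(\xi)=|\xi|^2$. In the \emph{tensor} model, $\M$ is the space of symmetric matrices with the Frobenius norm, $P(\xi)=\xi\otimes\xi$, and $r+a$ stands for $rI+a$. In both cases $\M_+$ denotes the cone of nonnegative elements.

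For $\gamma\ge1$ the energy is convex, and the flow is generated by a maximal monotone operator. Branching networks appear for $\gamma<1$, the range associated with leaf venation and blood vessels, and this is where the convex theory ends. Throughout the paper,
\[
 0<\gamma<1 .
\]
We ask whether the flow exists for all time, whether it is determined by its initial datum, and whether it creates veins.

\subsection{The solution concept and the two obstructions}

Let $V$ be either $H^1_0(\Omega)$ (Dirichlet problem) or the mean-zero subspace of $H^1(\Omega)$ (Neumann problem). We norm it by $\|\nabla\cdot\|_{L^2}$ and put $V_4:=V\cap W^{1,4}(\Omega)$. We allow any $f\in V'$, and fix $F\in L^2(\Omega;\R^d)$ such that $\langle f,\varphi\rangle=\int_\Omega F\cdot\nabla\varphi\d x$. For $a\in L^2(\Omega;\M_+)$ the energy is $\F_r(a)+\Gamma(a)$, where
\[
 \F_r(a):=\sup_{\varphi\in V_4}\Bigl(2\langle f,\varphi\rangle-\int_\Omega(r+a)\nabla\varphi\cdot\nabla\varphi\d x\Bigr),
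 \qquad \Gamma(a):=\frac1\gamma\int_\Omega|a|^\gamma\d x .
\]
By density of smooth functions in $V_4$, $\F_r$ is the relaxed pumping energy of \cite{HMZ26} in the scalar Dirichlet case. The metabolic force $G(a):=|a|^{\gamma-2}a$ is infinite at $a=0$, so conductivity can vanish in finite time.

\begin{definition}\label{def:sol}
A \emph{trajectory driven by} $\xi\in L^2(0,T;\R^d)$ is an absolutely continuous curve $a:[0,T]\to\M_+$ that satisfies $\dot a=P(\xi)-G(a)$ until its first zero and vanishes afterwards.

A \emph{solution} of \eqref{eq:system} is a pair with $a\in H^1(0,T;L^2(\Omega;\M))$ and $u\in L^\infty(0,T;V)$ for all $T>0$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item for a.e.\ $x$, the curve $a(x,\cdot)$ is the trajectory driven by $\nabla u(x,\cdot)$ and starting at $a^0(x)$;
\item for a.e.\ $t$ and all $\varphi\in V_4$,
\[
 \int_\Omega(r+a)\nabla u\cdot\nabla u\d x\le\langle f,u\rangle,\qquad
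 \int_\Omega(r+a)\nabla u\cdot\nabla\varphi\d x=\langle f,\varphi\rangle;
\]
\item for a.e.\ $t$,
\[
 \langle f,u(t)\rangle+\Gamma(a(t))+\int_0^t\|\partial_ta\|_{L^2}^2\d s\le\F_r(a^0)+\Gamma(a^0).
\]
\end{enumerate}
\end{definition}

Completing the square in (S2) gives $\F_r(a(t))\le\langle f,u(t)\rangle$. Hence (S3) implies the usual energy--dissipation inequality. If $a(t)$ is bounded, then $u(t)$ is the Lax--Milgram solution.

Two things stand in the way of existence. First, nothing prevents approximate conductivities from oscillating in space. Oscillations would homogenize the elliptic equation, and the concave cost amplifies them at the unbounded rate $|a|^{\gamma-2}$. Second, a pressure gradient that is rough in time can revive a point whose conductivity has vanished. Approximations could then split into a fine mixture of dead and living material, even without initial oscillations.

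\subsection{Relation to earlier work}

For $\gamma\ge1$, the tensor flow was constructed by Haskovec, Markowich and Pilli \cite{HMPi}, and the scalar flow by Haskovec, Markowich and Zampini \cite{HMZ25}. Our starting point is \cite{HMZ26}, which extends the scalar theory to degenerate coefficients and nonlinear mobilities. There the cost is convex, and the pumping energy has an $L^2$-subgradient exactly when $\nabla u\in L^4$. Neither convexity nor an $L^4$ bound is available to us.

The range $\gamma<1$ has been studied numerically in \cite{HMPZ,HMZ25}. The introduction of \cite{HMPZ} records well-posedness in Sobolev spaces as open, and quotes only a local result in H\"older spaces. The computations in that paper replace $|a|^\gamma$ by $(|a|^2+\eps)^{\gamma/2}$. For the vector-valued model, the existence results of \cite{HMP15,HMPS16} draw their compactness from a diffusion term. For the related diffusion-free system of \cite{FCP}, that paper proves local existence in H\"older spaces.

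Several of our tools are borrowed. The local inequality \eqref{eq:divcurl} is a one-sided form of the div--curl lemma of Murat and Tartar \cite{Mu,Ta}, proved with truncated test functions as in \cite{BM}. Propagating compactness by a Gronwall inequality for a defect is familiar from viscoelasticity \cite{FD,LM}. The stability proof is of relative-energy type \cite{Da}. Competition between parallel channels is the standard explanation for trees in the discrete model.

\subsection{Main results and methods}

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=0.5em]
\item \emph{Global existence} (Theorem~\ref{thm:existence}). For every $a^0\in L^2(\Omega;\M_+)$, the regularized flows converge strongly, along a subsequence as $\eps\to0$, to a solution of \eqref{eq:system}. No microstructure forms in finite time. Extinction becomes irreversible in the limit, although it is not so for $\eps>0$.
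\item \emph{Uniqueness and stability} (Theorem~\ref{thm:stability}). For bounded $a^0$, a solution with $\nabla u\in L^\infty$ is the only solution, also after parts of the medium have died. The distance from any solution to an approximate solution with bounded pressure gradient is controlled by the elliptic residual.
\item \emph{Non-uniqueness} (Theorem~\ref{thm:nonunique}). In (ii), $L^\infty$ cannot be replaced by $\bigcap_{p<\infty}L^p$. We exhibit a source and a datum with one stationary solution and one that dies out in finite time.
\item \emph{Vein formation} (Theorem~\ref{thm:veins}). For $d\ge2$, every nontrivial steady state with bounded conductivity and pressure gradient is unstable. A uniformly small increase of conductivity on a thin box aligned with the flow grows beyond any prescribed level.
\end{enumerate}

The proof of (i) rests on two observations. The conductivity can fall only slowly, and together with the dissipation this gives fractional time regularity of $\nabla u$. Consequently $\nabla u(x,\cdot)\in L^q(0,T)$ for a.e.\ $x$, with precisely the exponent needed to exclude revival. We then regard the whole history of a point as one random variable, distributed according to a Young measure. The div--curl inequality bounds the fluctuation of the field by that of the conductivity, and the adaptation law gives a bound in the other direction. Gronwall's lemma is applied separately at each $x$, so no bound uniform in space is required.

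We do not treat $r=0$. The source in (iii) belongs to $H^{-1}$ but not to $L^2$, and unconditional uniqueness for regular sources remains open. When $a(t)$ is unbounded, we do not claim that $u(t)$ lies in the weighted closure of the smooth functions; compare \cite{Zh}.

\subsection{Organization and notation}

Section~\ref{sec:reg} contains the estimates for the regularized flow, and Section~\ref{sec:ode} studies the adaptation law at one point. The limit is taken in Section~\ref{sec:limit}. Sections~\ref{sec:unique} and~\ref{sec:steady} concern uniqueness and steady states.

We write $Q:=\Omega\times(0,T)$ and
\[
 q:=\frac{2(2-\gamma)}{1-\gamma}>4,\qquad \Theta(Z):=\min\{|Z|^2,|Z|\}.
\]
Constants $C$ may change from line to line. In both models,
\begin{equation}\label{eq:P}
 a:P(\xi)=a\xi\cdot\xi,\quad |P(\xi)|=|\xi|^2,\quad
 |P(\xi)-P(\bar\xi)|\le2|\bar\xi||\xi-\bar\xi|+|\xi-\bar\xi|^2 .
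\end{equation}

\section{The regularized problem---smooth metabolic cost}\label{sec:reg}

For $0<\eps\le1$ put
\[
 G_\eps(a):=(|a|^2+\eps)^{(\gamma-2)/2}a,\qquad
 \Gamma_\eps(a):=\frac1\gamma\int_\Omega(|a|^2+\eps)^{\gamma/2}\d x .
\]
The map $G_\eps$ is bounded and Lipschitz, and $|G_\eps(a)|\le|a|^{\gamma-1}$. If $\dot a=P(\xi)-G_\eps(a)$, variation of constants gives, in the sense of quadratic forms,
\begin{equation}\label{eq:voc}
 a(s)\ge\lambda(t,s)\,a(t)\quad(s\ge t),\qquad
 \lambda(t,s):=\exp\Bigl(-\int_t^s(|a|^2+\eps)^{(\gamma-2)/2}\Bigr).
\end{equation}

\subsection{The flow for fixed $\eps$}

The regularized flow is a Lipschitz perturbation of a monotone one, so its well-posedness is expected. We give a proof because we need the class $V_4$ of test functions.

\begin{proposition}\label{prop:reg}
Let $a^0\in L^2(\Omega;\M_+)$. There is a unique pair $a_\eps\in H^1(0,T;L^2)$, $u_\eps\in L^4(0,T;V_4)$ with $a_\eps\ge0$ and $a_\eps(0)=a^0$ such that, for a.e.\ $t$,
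\begin{equation}\label{eq:reg}
 \partial_ta_\eps=P(\nabla u_\eps)-G_\eps(a_\eps),\qquad
 \int_\Omega(r+a_\eps)\nabla u_\eps\cdot\nabla\varphi\d x=\langle f,\varphi\rangle\quad(\varphi\in V_4).
\end{equation}
For a.e.\ $t$ it satisfies
\begin{equation}\label{eq:regenergy}
 \langle f,u_\eps(t)\rangle+\Gamma_\eps(a_\eps(t))+\int_0^t\|\partial_ta_\eps\|_{L^2}^2\d s\le\F_r(a^0)+\Gamma_\eps(a^0).
\end{equation}
\end{proposition}

\begin{proof}
Take increasing finite-dimensional spaces $W_m\subset V_4$ of Lipschitz functions with dense union. Let $u_m[a]\in W_m$ be the Galerkin pressure for the coefficient $r+a^+$, where $a^+$ is the projection of $a$ onto $\M_+$. The map $a\mapsto P(\nabla u_m[a])-G_\eps(a)$ is Lipschitz on $L^2$, so it generates a global curve $a_m$ starting at $a^0$. By \eqref{eq:voc}, $a_m\ge0$.

Write $u_m:=u_m[a_m]$, $e_m:=\nabla u_m$ and $j_m:=(r+a_m)e_m$. We have
\[
 \frac{\d}{\d t}\langle f,u_m\rangle=-\int_\Omega\partial_ta_m:P(e_m)\d x,\qquad
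 \langle f,u_m(0)\rangle\le\F_r(a^0),
\]
so \eqref{eq:regenergy} holds for $(a_m,u_m)$. Since $|e_m|^2\le|\partial_ta_m|+\sup|G_\eps|$, a subsequence satisfies $a_m\rightharpoonup a$ in $H^1(0,T;L^2)$, $u_m\rightharpoonup u$ in $L^4(0,T;V_4)$ and $j_m\rightharpoonup j$ in $L^{4/3}(Q)$. Moreover $\int_\Omega j\cdot\nabla\varphi\d x=\langle f,\varphi\rangle$ for all $\varphi\in V_4$ and a.e.\ $t$.

The identity
\[
 (a_m-a_l):(P(e_m)-P(e_l))=2(j_m-j_l)\cdot(e_m-e_l)-(2r+a_m+a_l)(e_m-e_l)\cdot(e_m-e_l)
\]
gives
\[
 \frac12\|(a_m-a_l)(t)\|_{L^2}^2+2r\int_0^t\|e_m-e_l\|_{L^2}^2\le R_{ml}(t)+C_\eps\int_0^t\|a_m-a_l\|_{L^2}^2,
\]
where $R_{ml}(t):=2\int_0^t\int_\Omega(j_m-j_l)\cdot(e_m-e_l)$ is uniformly bounded. Using $\int_\Omega j_m\cdot e_m=\langle f,u_m\rangle$, we find
\[
 \lim_{m\to\infty}\lim_{l\to\infty}R_{ml}(t)=4\int_0^t\Bigl(\langle f,u\rangle-\int_\Omega j\cdot\nabla u\d x\Bigr)\d s=0 .
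\]
By Gronwall's lemma and weak lower semicontinuity, $a_m(t)\to a(t)$ in $L^2(\Omega)$ and $e_m\to\nabla u$ in $L^2(Q)$. This yields \eqref{eq:reg} and \eqref{eq:regenergy}. For two solutions the same inequality holds with $R=0$, which proves uniqueness.
\end{proof}

Set $E_\eps(t):=\langle f,u_\eps(t)\rangle=\int_\Omega(r+a_\eps)\nabla u_\eps\cdot\nabla u_\eps\d x$. Then, uniformly in $\eps$,
\begin{equation}\label{eq:bounds}
 \|E_\eps\|_{L^\infty(0,T)}+\|u_\eps\|_{L^\infty(0,T;V)}+\|a_\eps\|_{H^1(0,T;L^2)}\le C .
\end{equation}

\subsection{Time regularity of the pressure}

The $L^4$ bound on $\nabla u_\eps$ degenerates as $\eps\to0$. The next estimate is its substitute.

\begin{lemma}\label{lem:time}
There is $C$, independent of $\eps$, such that
\[
 \int_0^{T-h}\|\nabla u_\eps(t+h)-\nabla u_\eps(t)\|_{L^2}^2\d t\le Ch^{2/(3-\gamma)}\qquad(0<h<T).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bounds} we may assume that $h$ is small. We drop $\eps$, write $e:=\nabla u$, and mark values at time $t+h$ by a prime. Testing the two elliptic equations with $u$ and $u'$ gives, for a.e.\ $t$,
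\begin{equation}\label{eq:twotime}
 \int_\Omega(r+a)(e'-e)\cdot(e'-e)\d x=E-E'+\int_\Omega(a-a')e'\cdot e'\d x .
\end{equation}
Let $D(x,t)$ be the positive part of the largest eigenvalue of $a-a'$. We claim that
\begin{equation}\label{eq:D}
 D\le|a|,\qquad D\le\int_t^{t+h}|\partial_ta|\d s,\qquad D\le(2h)^{1/(2-\gamma)} .
\end{equation}
The first two bounds are clear. For the third, suppose $a(t)\neq0$ and put $\psi(s):=\lambda(t,s)|a(t)|$. By \eqref{eq:voc}, $D\le\psi(t)-\psi(t+h)$ and $|a(s)|\ge\psi(s)$. The latter gives $\dot\psi\ge-\psi^{\gamma-1}$. Hence $D^{2-\gamma}\le\psi(t)^{2-\gamma}-\psi(t+h)^{2-\gamma}\le2h$.

For small $h$ we thus have $D\le r/4$. Inserting $|e'|^2\le2|e'-e|^2+2|e|^2$ in \eqref{eq:twotime} yields
\[
 \frac r2\|e'-e\|_{L^2}^2\le E-E'+2\int_\Omega D|e|^2\d x .
\]
The time integral of $E-E'$ telescopes and is at most $Ch$.

To bound the last term, fix $\delta>0$. The region $\{|a|\le\delta\}$ contributes at most $C\delta$, by the first bound in \eqref{eq:D}. On $\{|a|>\delta\}$ the adaptation law gives $|e|^2\le|\partial_ta|+\delta^{\gamma-1}$. Distinguishing whether or not $|e|^2\le2\delta^{\gamma-1}$, we deduce
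\[
 |e|^2\le2|\partial_ta|+2\delta^{(\gamma-1)/2}|e| .
\]
The second bound in \eqref{eq:D} gives $\|D\|_{L^2(\Omega\times(0,T-h))}\le Ch$. By the Cauchy--Schwarz inequality,
\[
 \int_0^{T-h}\!\!\int_\Omega D|e|^2\d x\d t\le C\bigl(\delta+h+h\,\delta^{(\gamma-1)/2}\bigr).
\]
The choice $\delta=h^{2/(3-\gamma)}$ completes the proof.
\end{proof}

Since $\gamma<1$, we can fix $\sigma$ with
\[
 \frac12-\frac1q=\frac1{4-2\gamma}<\sigma<\frac1{3-\gamma}.
\]
Integrate Lemma~\ref{lem:time} against $h^{-1-2\sigma}\d h$ and use \eqref{eq:bounds}. We obtain
\begin{equation}\label{eq:tight}
 \int_\Omega\Bigl(\|a_\eps(x,\cdot)\|_{H^1(0,T)}^2+\|\nabla u_\eps(x,\cdot)\|_{H^\sigma(0,T)}^2\Bigr)\d x\le C .
\end{equation}
By the choice of $\sigma$, the space $H^1\times H^\sigma$ embeds compactly into
\[
 X:=C([0,T];\M)\times L^q(0,T;\R^d).
\]

\section{The pointwise law---extinction and rigidity}\label{sec:ode}

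In this section the point $x$ is fixed, and all functions depend on time only.

\subsection{Irreversibility of extinction}

Wherever $a\neq0$, a solution of $\dot a=P(\xi)-G(a)$ satisfies
\begin{equation}\label{eq:norm}
 \frac{\d}{\d t}|a|\le|\xi|^2-|a|^{\gamma-1}.
\end{equation}
For $\xi\in L^2$ and $a(0)\in\M_+\setminus\{0\}$, the maximal nonvanishing solution is unique and stays in $\M_+$, as in \eqref{eq:voc}. By \eqref{eq:norm}, it is bounded by $|a(0)|+\|\xi\|_{L^2}^2$, and $G(a)$ is integrable. So it is absolutely continuous up to its end time $t_*$, and $a(t_*)=0$ if $t_*<T$. Thus each initial value has exactly one trajectory driven by $\xi$. We put $t_*=0$ if $a(0)=0$.

\begin{lemma}\label{lem:closed}
Let $\eps_n\to0$, $a_n\ge0$ and $\dot a_n=P(\xi_n)-G_{\eps_n}(a_n)$. If $(a_n,\xi_n)\to(a,\xi)$ in $X$, then $a$ is a trajectory driven by $\xi$.
\end{lemma}

\begin{proof}
Passing to the limit on compact subintervals of $\{a\ne0\}$, we see that $\dot a=P(\xi)-G(a)$ there. It remains to exclude that $a(t_0)=0$ and $a\neq0$ on some interval $(t_0,t_1)$.

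Suppose this happens. For $t\in(t_0,t_1)$ put $K(t):=\int_{t_0}^t|\xi|^2$. By \eqref{eq:norm},
\[
 |a(t)|+\int_{t_0}^t|a|^{\gamma-1}\d s\le K(t).
\]
In particular $|a|\le K(t)$ on $(t_0,t)$, and therefore $(t-t_0)K(t)^{\gamma-1}\le K(t)$. Since $1-2/q=1/(2-\gamma)$, H\"older's inequality gives
\[
 (t-t_0)^{1/(2-\gamma)}\le K(t)\le\|\xi\|_{L^q(t_0,t)}^2\,(t-t_0)^{1/(2-\gamma)} .
\]
This is impossible for $t$ close to $t_0$.
\end{proof}

\subsection{Rigidity of random trajectories}

We need an algebraic bound. Let $a,\bar a\in\M_+$ with $|\bar a|\le M$, and put $Z:=a-\bar a$. Then, for all $\bar\xi,z\in\R^d$,
\begin{equation}\label{eq:algebra}
 |Z\bar\xi\cdot z|\le\frac12(r+a)z\cdot z+C(r,M)\,\Theta(Z)|\bar\xi|^2 .
\end{equation}
Indeed, with $A:=r+a$ and $\bar A:=r+\bar a$, Young's inequality reduces this to $ZA^{-1}Z\le C\Theta(Z)$. For $|Z|\le1$ use $A\ge r$. For $|Z|\ge1$ use $ZA^{-1}Z=A-2\bar A+\bar AA^{-1}\bar A\le C|Z|$.

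For a probability measure on $X$, we write $\Ex$ for the expectation with respect to the pair $(a,\xi)$. We use a jointly measurable version of $(\xi,t)\mapsto\xi(t)$.

\begin{proposition}\label{prop:rigid}
Let $\pi$ be a probability measure on $X$, carried by pairs $(a,\xi)$ in which $a$ is the trajectory driven by $\xi$ from one fixed initial value. Assume that $\Ex\int_0^T(r+a)\xi\cdot\xi\d t<\infty$ and that
\begin{equation}\label{eq:divcurl}
 \Ex\bigl[(r+a)\xi\cdot\xi\bigr]\le\Ex\bigl[(r+a)\xi\bigr]\cdot\Ex[\xi]\qquad\text{for a.e. }t .
\end{equation}
Then $\pi$ is a Dirac mass.
\end{proposition}

\begin{proof}
Let $\bar\xi:=\Ex\xi\in L^2(0,T)$. Let $\bar a$ be the trajectory driven by $\bar\xi$ from the same initial value, with end time $t_*$, and fix $M\ge1$ with $|\bar a|\le M$. Put $Z:=a-\bar a$ and $z:=\xi-\bar\xi$. By \eqref{eq:norm}, $\Ex\sup_t|Z|<\infty$.

Since $\Ex z=0$ and $\bar a$, $\bar\xi$ are deterministic, \eqref{eq:divcurl} reads $\Ex[(r+a)z\cdot z]\le-\Ex[Z\bar\xi\cdot z]$. Hence \eqref{eq:algebra} gives
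\begin{equation}\label{eq:fluct}
 \Ex|z|^2\le C|\bar\xi|^2\,\Ex\,\Theta(Z)\qquad\text{for a.e. }t .
\end{equation}

Fix $t_1<t_*$ and $\delta\in(0,1)$ with $|\bar a|\ge2\delta$ on $[0,t_1]$. Define
\[
 \Psi:=\min\{|Z|,\delta\}^2+(|Z|-2M)_+ .
\]
This quantity is comparable to $\Theta(Z)$, with constants depending on $\delta$ and $M$. As a function of $|Z|$ it is constant on $[\delta,2M]$, so it does not register the singularity of $G$ when $a$ is near zero. If $|Z|<\delta$ or $|Z|>2M$, then $|a|\ge\delta$ and $|G(a)-G(\bar a)|\le C\min\{|Z|,1\}$. By \eqref{eq:P}, almost everywhere on $(0,t_1)$,
\begin{align*}
 \dot\Psi&\le C\min\{|Z|,1\}\bigl(2|\bar\xi||z|+|z|^2+\min\{|Z|,1\}\bigr)\\
 &\le C(1+|\bar\xi|^2)\Psi+C|z|^2 .
\end{align*}
Integrating, taking expectations and using \eqref{eq:fluct}, we get
\[
 \Ex\Psi(t)\le C\int_0^t(1+|\bar\xi|^2)\,\Ex\Psi\d s\qquad(0\le t\le t_1).
\]
Gronwall's lemma gives $\Ex\Psi=0$. So, almost surely, $a=\bar a$ on $[0,t_*]$. If $t_*<T$, both curves vanish at $t_*$ and hence afterwards. Thus $a=\bar a$ on $[0,T]$, and \eqref{eq:fluct} gives $\xi=\bar\xi$.
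\end{proof}

\section{Passage to the singular problem}\label{sec:limit}

We use the fundamental theorem on Young measures in the following form; see \cite{Ba}. Let $X$ be a Polish space and let $y_n:\Omega\to X$ be measurable. Suppose that for every $\kappa>0$ there is a compact set $K\subset X$ with $\sup_n|\{y_n\notin K\}|\le\kappa$. Then there are a subsequence and a measurable family of probability measures $\pi_x$ on $X$, with expectations $\Ex_x$, with the following properties.
\begin{enumerate}[label=(Y\arabic*)]
\item If $\Phi(x,y)$ is measurable and continuous in $y$, then
\[
 \int_\Omega\Ex_x\Phi(x,\cdot)\d x\le\liminf_{n\to\infty}\int_\Omega\Phi(x,y_n(x))\d x
\]
whenever $\Phi\ge0$. If instead $\Phi(\cdot,y_n)$ is equi-integrable, the limit exists and equality holds.
\item For a.e.\ $x$, the measure $\pi_x$ is carried by the cluster points of the sequence $y_n(x)$.
\item If $\pi_x=\delta_{y(x)}$ for a.e.\ $x$, then $y_n\to y$ in measure.
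\end{enumerate}

\begin{theorem}[Global existence]\label{thm:existence}
Let $d\ge1$, $r>0$, $0<\gamma<1$, $f\in V'$ and $a^0\in L^2(\Omega;\M_+)$. Then \eqref{eq:system} has a global solution $(a,u)$, in both the scalar and the tensor model. More precisely, every sequence $\eps_n\to0$ has a subsequence along which
\[
 a_{\eps_n}\to a\ \text{ in }L^p\bigl(\Omega;C([0,T])\bigr),\qquad
 \nabla u_{\eps_n}\to\nabla u\ \text{ in }L^p\bigl(\Omega;L^q(0,T)\bigr)
\]
for all $1\le p<2$ and $T>0$, where $(a,u)$ is a solution.
\end{theorem}

\begin{proof}
By a diagonal argument it suffices to fix $T$. We write $a_n$, $u_n$ for $a_{\eps_n}$, $u_{\eps_n}$, and $j_n:=(r+a_n)\nabla u_n$.

\smallskip\noindent\emph{Step 1. The Young measure of the histories.}
By \eqref{eq:tight} and Chebyshev's inequality, the maps $y_n(x):=(a_n(x,\cdot),\nabla u_n(x,\cdot))\in X$ satisfy the hypothesis above. Let $\pi_x$ be their Young measure. By (Y2) and Lemma~\ref{lem:closed}, for a.e.\ $x$ it is carried by trajectories starting at $a^0(x)$, paired with their driving fields.

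By \eqref{eq:bounds}, Lemma~\ref{lem:time} and the compactness criterion of \cite{Si}, we may assume that $u_n\to u$ in $L^2(Q)$ and almost everywhere, and that $\nabla u_n\rightharpoonup\nabla u$ in $L^2(Q)$. Since $|j_n|^2\le(r+|a_n|)\,j_n\cdot\nabla u_n$, we may also assume that $j_n\rightharpoonup j$ in $L^{4/3}(Q)$. Applying (Y1) to integrals over $(0,T)$, we find
\[
 \nabla u=\Ex_x[\xi],\qquad j=\Ex_x[(r+a)\xi],\qquad w:=\Ex_x[(r+a)\xi\cdot\xi]\in L^1(Q).
\]

\smallskip\noindent\emph{Step 2. The inequality $w\le j\cdot\nabla u$.}
Let $\beta(s):=\delta\arctan(s/\delta)$ with $\delta>0$. Take $\phi\in C^1(\overline\Omega)$, $0\le\eta\in C^1_c(\Omega)$ and $0\le\chi\in C([0,T])$. Test \eqref{eq:reg} with $\eta\,\beta(u_n-\phi)$, subtracting its mean in the Neumann case. This gives
\[
 \int_Q\omega_n\,(j_n-F)\cdot(\nabla u_n-\nabla\phi)=-\int_Q\chi\,\beta(u_n-\phi)\,(j_n-F)\cdot\nabla\eta,
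\]
where $\omega_n:=\chi\eta\,\beta'(u_n-\phi)$. The weights $\omega_n$ are nonnegative and uniformly bounded, and they converge almost everywhere to $\omega:=\chi\eta\,\beta'(u-\phi)$. So every term passes to the limit, except possibly $\int_Q\omega_n\,j_n\cdot\nabla u_n$.

For that term, let $Q'\subset Q$ be a set on which $\omega_n\to\omega$ uniformly. The functions $j_n\cdot\nabla u_n$ are nonnegative and bounded in $L^1$. Hence (Y1) gives
\[
 \liminf_{n\to\infty}\int_Q\omega_n\,j_n\cdot\nabla u_n\ge\liminf_{n\to\infty}\int_{Q'}\omega\,j_n\cdot\nabla u_n\ge\int_{Q'}\omega\,w .
\]
By Egorov's theorem such sets exhaust $Q$. Since $\chi$ is arbitrary and $|\beta|\le2\delta$, we conclude that for a.e.\ $t$
\begin{equation}\label{eq:local}
 \int_\Omega\eta\,\beta'(u-\phi)\bigl[w-j\cdot\nabla\phi-F\cdot\nabla(u-\phi)\bigr]\d x\le2\delta\int_\Omega|j-F||\nabla\eta|\d x .
\end{equation}
By separability, one null set of times serves for all $\phi$, all $\eta$ and all rational $\delta$.

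Fix such a $t$ and let $\delta\to0$. Then $\beta'(u-\phi)$ tends boundedly to the indicator of $\{u=\phi\}$, and $\nabla\phi=\nabla u$ a.e.\ on this set. As $\eta$ is arbitrary, $w\le j\cdot\nabla u$ a.e.\ on $\{u=\phi\}$. A Sobolev function coincides with a $C^1$ function outside a set of arbitrarily small measure \cite[Section~6.6]{EG}. Therefore $w\le j\cdot\nabla u$ a.e.\ in $Q$.

\smallskip\noindent\emph{Step 3. Strong convergence.}
Step 2 says that $\pi_x$ satisfies \eqref{eq:divcurl} for a.e.\ $x$. By Proposition~\ref{prop:rigid}, $\pi_x$ is a Dirac mass at a pair $(a(x,\cdot),\nabla u(x,\cdot))$, and this pair satisfies (S1). By (Y3), $y_n$ converges in measure. Together with \eqref{eq:tight}, this gives the stated convergence. In particular $j=(r+a)\nabla u$, which proves the equation in (S2).

Along a further subsequence, for a.e.\ $t$, both $a_n(t)$ and $\nabla u_n(t)$ converge a.e.\ in $\Omega$. They then also converge weakly in $L^2(\Omega)$, so $E_{\eps_n}(t)\to\langle f,u(t)\rangle$. Fatou's lemma gives the inequality in (S2). Finally, (S3) follows from \eqref{eq:regenergy} by Fatou's lemma and weak lower semicontinuity of the dissipation.
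\end{proof}

\section{Uniqueness and its failure}\label{sec:unique}

\subsection{Stability through extinction}

Near extinction the conductivity is not a Lipschitz function of the driving field in the uniform norm. After integration in time, however, it is, provided one of the two fields is bounded.

\begin{lemma}\label{lem:odestab}
Let $a$ and $\bar a$ be trajectories on $[0,T]$ driven by $\xi$ and $\bar\xi$, with $a(0)=\bar a(0)$, $|a(0)|\le M$ and $|\bar\xi|\le N$, where $N\ge1$. For every $\kappa>0$ there is $\tau=\tau(\kappa,\gamma,T,M,N)>0$ such that
\[
 \int_{t_1}^{t_2}\Theta(a-\bar a)\d t\le\kappa\int_0^{t_2}|\xi-\bar\xi|^2\d t
 \qquad\text{whenever }0\le t_2-t_1\le\tau .
\]
\end{lemma}

\begin{proof}
Let $\rho^2$ be the integral on the right, and let $\rho_0\in(0,1]$ be chosen later. By \eqref{eq:norm}, $|\bar a|\le C$ and $|a|\le C+2\rho^2$ on $[0,t_2]$. If $\rho\ge\rho_0$, the left side is therefore at most $C\tau\rho_0^{-2}\rho^2$. From now on assume $\rho\le\rho_0$. Then $|a|\le C$, and $\int_0^{t_2}|P(\xi)-P(\bar\xi)|\le C\rho$ by \eqref{eq:P}.

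\smallskip\noindent\emph{Step 1. Before $\bar a$ dies.}
Let $t_3$ be the minimum of $t_2$ and the end time of $\bar a$. Define $\delta$ by $\delta^{\gamma-1}=4N^2$. Once $|\bar a|\le\delta$, \eqref{eq:norm} shows that $|\bar a|^{2-\gamma}$ decreases at a rate of at least $3/4$ until it vanishes. Hence
\begin{equation}\label{eq:lower}
 |\bar a(t)|^{2-\gamma}\ge(t_3-t)/C\qquad(0\le t\le t_3).
\end{equation}
Put $Y:=|a|^{1-\gamma}a$ and $\bar Y:=|\bar a|^{1-\gamma}\bar a$. Let $B(a)$ be the derivative of the map $a\mapsto|a|^{1-\gamma}a$. It is homogeneous of degree $1-\gamma$, smooth away from zero, and $B(0)=0$. With $m:=|a|+|\bar a|$ we have the elementary bounds
\[
 |a-\bar a|\le Cm^{\gamma-1}|Y-\bar Y|,\qquad |B(a)-B(\bar a)|\le Cm^{-\gamma}|a-\bar a| .
\]
Since $B(a)G(a)=(2-\gamma)Y/|Y|$, both before and after extinction
\[
 \dot Y\in B(a)P(\xi)-(2-\gamma)\,\partial|\cdot|(Y),
\]
and likewise for $\bar Y$. The subdifferential of the norm is monotone. Thus, on $(0,t_3)$,
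\[
 \frac{\d}{\d t}|Y-\bar Y|\le C|\bar a|^{-1}|Y-\bar Y|+C|P(\xi)-P(\bar\xi)| .
\]
By \eqref{eq:lower}, $\int_0^{t_3}|\bar a|^{-1}\le C$. So $|Y-\bar Y|\le C\rho$ on $[0,t_3]$, and
\[
 |a-\bar a|^2\le C\rho^2(t_3-t)^{-(2-2\gamma)/(2-\gamma)} .
\]
Hence the interval $[t_1,t_2]\cap[0,t_3]$ contributes at most $C\tau^{\gamma/(2-\gamma)}\rho^2$.

\smallskip\noindent\emph{Step 2. After $\bar a$ dies.}
If $t_3<t_2$, then $\bar a=0$ on $[t_3,t_2]$. By Step 1,
\[
 b:=|a(t_3)|+2\rho^2\le C\rho^{1/(2-\gamma)},
\]
which is less than $\delta$ if $\rho_0$ is small. While $0<|a|\le\delta$, \eqref{eq:norm} gives $\frac{\d}{\d t}|a|\le2|\xi-\bar\xi|^2-\frac12|a|^{\gamma-1}$. Thus $|a|\le b$ on $[t_3,t_2]$, and the integral of $|a|^{\gamma-1}$ over the part of this interval where $a\ne0$ is at most $2b$. It follows that
\[
 \int_{t_3}^{t_2}|a|^2\d t\le2b^{4-\gamma}\le C\rho_0^{\gamma/(2-\gamma)}\rho^2 .
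\]
The lemma follows by choosing first $\rho_0$ and then $\tau$.
\end{proof}

\begin{theorem}[Stability and weak--strong uniqueness]\label{thm:stability}
Let $(a,u)$ be a solution with $|a^0|\le M$. Let $\bar u\in L^\infty(0,T;V)$ satisfy $|\nabla\bar u|\le N$, and let $\bar a(x,\cdot)$ be the trajectory driven by $\nabla\bar u(x,\cdot)$ from $a^0(x)$. Define the residual $R(t)\in V'$ by
\[
 \langle R,\varphi\rangle:=\int_\Omega(r+\bar a)\nabla\bar u\cdot\nabla\varphi\d x-\langle f,\varphi\rangle .
\]
Then
\[
 \int_Q\Bigl(|\nabla u-\nabla\bar u|^2+\Theta(a-\bar a)\Bigr)\le C(r,\gamma,T,M,N)\int_0^T\|R\|_{V'}^2\d t .
\]
In particular, if some solution has $\nabla\bar u\in L^\infty(Q)$, then every solution with the same datum agrees with it on $[0,T]$, and the whole family $(a_\eps,u_\eps)$ converges to it there.
\end{theorem}

\begin{proof}
Put $Z:=a-\bar a$ and $z:=\nabla u-\nabla\bar u$. By (S2), $\int_\Omega(r+a)\nabla u\cdot z\d x\le\langle f,u-\bar u\rangle$. Subtracting the definition of $\langle R,u-\bar u\rangle$, we obtain
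\[
 \int_\Omega(r+a)z\cdot z\d x\le-\int_\Omega Z\nabla\bar u\cdot z\d x-\langle R,u-\bar u\rangle .
\]
Since $|\bar a|\le M+N^2T$, \eqref{eq:algebra} gives
\[
 \|z\|_{L^2}^2\le C_1\int_\Omega\Theta(Z)\d x+C_1\|R\|_{V'}^2 .
\]
Let $y(t):=\int_0^t\|z\|_{L^2}^2$. Apply Lemma~\ref{lem:odestab} at a.e.\ $x$ with $\kappa=1/(2C_1)$. For $0\le t_2-t_1\le\tau$ it yields
\[
 y(t_2)\le y(t_1)+\frac12y(t_2)+C_1\int_0^T\|R\|_{V'}^2\d t .
\]
Finitely many such steps bound $y(T)$. The lemma then bounds $\int_Q\Theta(Z)$ as well. If $(\bar a,\bar u)$ is a solution, then $R=0$, which gives the last assertion.
\end{proof}

\subsection{A cascade of extinctions}

If $\nabla u$ is unbounded on the living set, the growth rates of perturbations are unbounded too. An extinction can then start at infinitely small scales and reach scale one in finite time.

\begin{theorem}[Non-uniqueness]\label{thm:nonunique}
Let $\Omega=(0,1)$ and $V=H_0^1(\Omega)$. For all $r>0$ and $0<\gamma<1$ there are $f\in V'$ and $a^0\in L^\infty(\Omega;\M_+)$ for which \eqref{eq:system} has two distinct solutions. Both satisfy $\partial_xu\in L^\infty(0,\infty;L^p)$ for every $p<\infty$, and both satisfy \textup{(S3)} with equality.
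\end{theorem}

\begin{proof}
\emph{Step 1. A steady state.}
Fix $\Lambda\ge\max\{1,1/r\}$ with $\Lambda^{-2/(1-\gamma)}\le(1-\gamma)r/6$. On $I_n:=(2^{-n-1},2^{-n})$, $n\ge1$, put
\[
 e_*:=\Lambda n,\qquad a_*:=e_*^{-2/(1-\gamma)} .
\]
On $(\frac12,1)$ put $a_*:=0$, and let $e_*$ be the constant for which $\int_0^1e_*=0$. Then $e_*\in L^p$ for all $p<\infty$. Set $F:=(r+a_*)e_*$, $f:=-F'$ and $a^0:=a_*$. Since $e_*^2=a_*^{\gamma-1}$ on $I:=(0,\frac12)$, the pair $(a_*,\int_0^xe_*)$ is a stationary solution.

\smallskip\noindent\emph{Step 2. Response to a reduced flux.}
Given a continuous function $c(t)\in[0,1]$, let $a(x,\cdot)$ start at $a_*(x)$ and solve
\[
 \dot a=\frac{(F-c)^2}{(r+a)^2}-a^{\gamma-1}
\]
until it vanishes, and let it be zero afterwards. On $I$ we have $F\ge1\ge c$, so comparison with the constant solution gives $b:=a_*-a\ge0$. While $a>0$,
\begin{gather*}
 a^{\gamma-1}\ge e_*^2\Bigl(1+\frac{(1-\gamma)b}{a_*}\Bigr),\qquad
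 \frac{F^2}{(r+a)^2}\le e_*^2\Bigl(1+\frac{3b}r\Bigr),\\
 \frac{F^2-(F-c)^2}{(r+a)^2}\ge\frac{e_*c}{2r}.
\end{gather*}
Because $a_*\le(1-\gamma)r/6$, it follows that on $I_n$
\begin{equation}\label{eq:cascade}
 \dot b\ge\nu_nb+\frac{\Lambda n}{2r}\,c,\qquad \nu_n:=\frac{1-\gamma}2(\Lambda n)^q .
\end{equation}
In particular, $a$ is nonincreasing in time. Put
\[
 c_n:=\frac12\int_{I_{n+1}}e_*a_*\d x,\qquad
 \tau_n:=\frac1{\nu_n}\log\Bigl(1+\frac{r\Lambda n}{c_n}\Bigr).
\]
By \eqref{eq:cascade}, if $c\ge c_n$ during a time interval of length $\tau_n$, then $a$ vanishes on $I_n$ at the end of that interval. Since $\log(1/c_n)=O(n)$, we have $\tau_n=O(n^{1-q})$. Hence $t_n:=\sum_{k\ge n}\tau_k$ is finite and decreases to zero.

\smallskip\noindent\emph{Step 3. The fixed point.}
The function $e:=(F-c)/(r+a)$ has mean zero exactly when $c=\Phi(c)$, where
\[
 \Phi(c):=\Bigl(\int_0^1\frac{\d x}{r+a}\Bigr)^{-1}\int_I\frac{e_*b}{r+a}\d x .
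\]
We have $r\le r+a\le2r$, and $e_*a_*\le1$ on $I$. Therefore $\frac12\int_Ie_*b\d x\le\Phi(c)\le1$.

Let $\mathcal K$ be the set of continuous functions $c:[0,t_1]\to[0,1]$ with $c\ge c_n$ on $[t_{n+1},t_1]$ for every $n$. It is closed, convex and nonempty. If $c\in\mathcal K$, then by Step 2 each $I_n$ is dead at time $t_n$. Hence $\Phi(c)\ge c_n$ on $[t_{n+1},t_1]$, that is, $\Phi(\mathcal K)\subset\mathcal K$.

While $a>0$ we have $0\le-\dot a\le a^{\gamma-1}$, so $|a(t+h)-a(t)|\le(2h)^{1/(2-\gamma)}$. Thus $\Phi(\mathcal K)$ is equicontinuous. For each $x$, the curve $a(x,\cdot)$ depends continuously on $c$: before extinction by standard ODE theory, and afterwards by monotonicity. So $\Phi$ is continuous, by dominated convergence. Schauder's theorem gives a fixed point, which we extend by a constant for $t\ge t_1$.

Put $u:=\int_0^xe$. The pair $(a,u)$ satisfies (S1) and (S2), with $|e|\le C(1+|e_*|)$, and $a\equiv0$ for $t\ge t_1$. Also $\int_0^\infty\dot a^2\d t\le a_*^\gamma/\gamma$. Finally, $e$ is continuous in time with values in $L^4$, and
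\[
 \langle f,u(s)-u(t)\rangle=\int_0^1(a(t)-a(s))\,e(s)e(t)\d x .
\]
Summing over fine partitions gives $\langle f,u(0)-u(t)\rangle=\int_0^t\int_0^1\dot a\,e^2$. Together with the adaptation law, this is (S3) with equality.
\end{proof}

\section{Steady states and the growth of veins}\label{sec:steady}

We call a time-independent solution $(a_*,u_*)$ \emph{regular} if $a_*$ and $\nabla u_*$ are bounded. On $\Omega_+:=\{a_*\ne0\}$ we then have $P(\nabla u_*)=G(a_*)$. Consequently,
\[
 |\nabla u_*|^2=|a_*|^{\gamma-1},\qquad a_*\nabla u_*=|a_*|\nabla u_*,
\]
and $|a_*|$ lies between two positive constants on $\Omega_+$.

Nontrivial regular steady states exist. For example, take the Dirichlet problem on a ball centred at the origin, with $f=1$ and $r$ small. Put $a_*=\alpha P(x/|x|)$ on an outer annulus, where $(r+\alpha)\alpha^{(\gamma-1)/2}=|x|/d$, and $a_*=0$ elsewhere.

\begin{theorem}[Vein formation]\label{thm:veins}
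Let $d\ge2$, and let $(a_*,u_*)$ be a regular steady state with $|\Omega_+|>0$. For all $\eta>0$ and $L>0$ there are $T>1$ and boxes $S\subset\Omega$ of arbitrarily small diameter with the following property. Every solution with $a^0=(1+\eta\mathbf 1_S)a_*$ satisfies
\[
 |a|\ge L\quad\text{on at least half of }S\times(T-1,T),
\]
while
\[
 \int_0^T\!\!\int_{\Omega\setminus S}\Theta(a-a_*)\d x\d t\le\eta|S| .
\]
\end{theorem}

\begin{proof}
\emph{Step 1. An approximate solution.}
For $x\in\Omega_+$ let $\lambda(x,t)$ solve
\[
 \partial_t\lambda=|a_*|^{\gamma-2}\bigl(1-\lambda^{\gamma-1}\bigr),\qquad\lambda(x,0)=1+\eta,
\]
and put $\lambda:=1$ elsewhere. On $\Omega_+$, $\partial_t\lambda$ lies between two positive constants. So there is $T>1$ such that $\lambda|a_*|\ge L+1$ on $\Omega_+\times(T-1,T)$.

For any $S$, the trajectory driven by $\nabla u_*$ from $a^0$ is $\bar a=\lambda a_*$ on $S$ and $\bar a=a_*$ off $S$. We apply Theorem~\ref{thm:stability} with $\bar u=u_*$. Its constant does not depend on $S$, and the residual is
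\[
 \langle R,\varphi\rangle=\int_SH\cdot\nabla\varphi\d x,\qquad H:=(\lambda-1)|a_*|\nabla u_*\in L^\infty(Q).
\]

\smallskip\noindent\emph{Step 2. Choice of the box.}
Let $x_0\in\Omega_+$ be a density point of $\Omega_+$ and an $L^2$-Lebesgue point of the map $x\mapsto H(x,\cdot)\in L^2(0,T)$. Rotate coordinates so that $\nabla u_*(x_0)$, and hence $H(x_0,t)$, is parallel to the first axis. Let $S$ be the box centred at $x_0$ with side $\ell$ in that direction and sides $\theta\ell$ in the others.

Extend $\varphi\in V$ to $\R^d$ by a bounded extension operator. Plancherel's theorem and scaling give
\[
 \Bigl|\int_S\partial_1\varphi\d x\Bigr|^2\le C\omega(\theta)\,|S|\,\|\varphi\|_V^2,\qquad
 \omega(\theta):=\int_{\R^d}\frac{\theta^2k_1^2}{\theta^2k_1^2+|k'|^2}\,\bigl|\widehat{\mathbf 1}_{(0,1)^d}(k)\bigr|^2\d k,
\]
where $k=(k_1,k')$. Since $d\ge2$, dominated convergence shows that $\omega(\theta)\to0$ as $\theta\to0$. Splitting $H=H(x_0,\cdot)+(H-H(x_0,\cdot))$, we get for fixed $\theta$
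\[
 \int_0^T\|R\|_{V'}^2\d t\le\bigl(C\omega(\theta)+o(1)\bigr)|S|\qquad\text{as }\ell\to0 .
\]
Choose first $\theta$ and then $\ell$ so small that $|S\setminus\Omega_+|\le|S|/4$ and, by Theorem~\ref{thm:stability},
\[
 \int_Q\Theta(a-\bar a)\le\min\{\eta,1/4\}\,|S| .
\]
This gives the estimate off $S$. It also shows that the subset of $Q$ where $|a-\bar a|\ge1$ has measure at most $|S|/4$. Since $|\bar a|\ge L+1$ on $(S\cap\Omega_+)\times(T-1,T)$, the first assertion follows.
\end{proof}

\begin{remark}
The time $T$ does not depend on the size of the box. Veins of a given strength therefore grow in the same time at all sufficiently small scales. This is consistent with the observation in \cite{HMPZ} that mesh refinement keeps producing finer structures.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} E.~J. Balder, \emph{Lectures on Young measure theory and its applications in economics}, Rend. Istit. Mat. Univ. Trieste 31 (2000), suppl.~1, 1--69.

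\bibitem{BM} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{Da} C.~M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FCP} E. Facca, F. Cardin and M. Putti, \emph{Towards a stationary Monge--Kantorovich dynamics: the Physarum Polycephalum experience}, SIAM J. Appl. Math. 78 (2018), 651--676.

\bibitem{FD} G. Friesecke and G. Dolzmann, \emph{Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy}, SIAM J. Math. Anal. 28 (1997), 363--380.

\bibitem{HMP15} J. Haskovec, P. Markowich and B. Perthame, \emph{Mathematical analysis of a PDE system for biological network formation}, Comm. Partial Differential Equations 40 (2015), 918--956.

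\bibitem{HMPS16} J. Haskovec, P. Markowich, B. Perthame and M. Schlottbom, \emph{Notes on a PDE system for biological network formation}, Nonlinear Anal. 138 (2016), 127--155.

\bibitem{HMPi} J. Haskovec, P. Markowich and G. Pilli, \emph{Tensor PDE model of biological network formation}, Commun. Math. Sci. 20 (2022); arXiv:2111.03889.

\bibitem{HMPZ} J. Haskovec, P. Markowich, S. Portaro and S. Zampini, \emph{Robust and scalable nonlinear solvers for finite element discretizations of biological transportation networks}, arXiv:2504.04447.

\bibitem{HMZ25} J. Haskovec, P. Markowich and S. Zampini, \emph{Gradient flows for the $p$-Laplacian arising from biological network models: a novel dynamical relaxation approach}, arXiv:2510.15379.

\bibitem{HMZ26} J. Haskovec, P. Markowich and S. Zampini, \emph{Variational relaxation and gradient flows for degenerate elliptic conductivity problems}, arXiv:2610.33173.

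\bibitem{HC13} D. Hu and D. Cai, \emph{Adaptation and optimization of biological transport networks}, Phys. Rev. Lett. 111 (2013), 138701.

\bibitem{HC19} D. Hu and D. Cai, \emph{An optimization principle for initiation and adaptation of biological transport networks}, Commun. Math. Sci. 17 (2019), 1427--1436.

\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{Global solutions for some Oldroyd models of non-Newtonian flows}, Chinese Ann. Math. Ser. B 21 (2000), 131--146.

\bibitem{Mu} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 489--507.

\bibitem{Si} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Ta} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, in: Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV, Pitman, 1979, 136--212.

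\bibitem{Zh} V.~V. Zhikov, \emph{Weighted Sobolev spaces}, Sb. Math. 189 (1998), 1139--1170.

\end{thebibliography}

\end{document}
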